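\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}{Definition}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{NB}{\textbf{\underline{Remark}}}

\newcommand{\R}{\mathbb R}
\newcommand{\Ge}{\mathbb G}
\newcommand{\Fr}{\mathbb F}
\newcommand{\bbb}{\mathbb{B}}
\newcommand{\tbbb}{\tilde{\mathbb{B}}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\tga}{\tilde{\gamma}}
\newcommand{\txi}{\tilde{\xi}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hk}{\mathsf{p}}
\newcommand{\cost}{\mathsf{c}}
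\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sign}{sign}

\title{Non-anticipating couplings of Brownian motions on Carnot groups and subRiemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that two Brownian motions on a Carnot group of any rank and any step can be made to meet without looking into the future: the second motion is an adapted functional of the first one. Thus a Brownian motion can be coupled with all its iterated Stratonovich integrals up to any given order by an adapted, measure preserving transformation of the Wiener space. This is the one-sided form of a conjecture of Kendall. The probability of not meeting before a prescribed time, or before leaving a prescribed ball, is linear in the initial distance, and the tail exponent of the coupling time is the best possible. We extend the coupling and the linear estimate to all compact subRiemannian manifolds. We also obtain successful non-anticipating couplings for diffusions with two-sided Gaussian bounds.
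\end{abstract}

\section{Introduction}
\subsection{Motivation}
Consider a diffusion with laws $(\pr_x)_x$ and semi-group $(P_t)_t$. A coupling starting from $(x,\tx)$ is a pair $(X_t,\tX_t)_t$ with marginal laws $\pr_x$ and $\pr_{\tx}$. Its coupling time is
\[
\tau:=\inf\{t\geq 0\ |\ X_s=\tX_s\text{ for all }s\geq t\},
\]
and it is successful when $\tau<\infty$ a.s. For bounded $f$ we have
\begin{equation}\label{eq:aldous}
|P_tf(x)-P_tf(\tx)|\leq 2\|f\|_\infty\,\pr(\tau>t).
\end{equation}
In the same way, a comparison of $\tau$ with exit times gives gradient estimates for harmonic functions \cite{Cranston}. Couplings are usually classified according to the information needed to run them.

\begin{defi}\label{def:NA}
A coupling $(X,\tX)$ is \emph{non-anticipating} if, for every $t$, the conditional law of $(X_{t+s})_{s\geq0}$ given $(X_s,\tX_s)_{s\leq t}$ is $\pr_{X_t}$. We then call $X$ the \emph{leader} and $\tX$ the \emph{follower}. The coupling is \emph{co-adapted} if both $(X,\tX)$ and $(\tX,X)$ are non-anticipating.
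\end{defi}

A coupling is non-anticipating as soon as $\tX_t$ is computed from $(X_s)_{s\leq t}$ and from random variables independent of $X$. In transport theory the two notions are called causal and bicausal \cite{Lassalle,BBLZ}.

For hypoelliptic diffusions, the search for successful co-adapted couplings was started by Ben Arous, Cranston and Kendall \cite{BCK}, who dealt with the Heisenberg group and the Kolmogorov diffusion. Kendall and Price \cite{KP} treated iterated time integrals. Kendall \cite{Kendall} coupled a Brownian motion in $\R^n$ with all its L\'evy areas, and put forward the conjecture that any finite family of iterated path integrals can be coupled co-adaptedly. Banerjee and Kendall \cite{BK18} considered the integrals of monomials along a planar Brownian motion. These constructions depend on the special form of the integrals, and they do not cover general Carnot groups of step $3$ or more.

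A second line of work gives up co-adaptation to obtain better rates. It includes the look-ahead couplings of Banerjee and Kendall \cite{BK16} for the Kolmogorov diffusion and of Banerjee, Gordina and Mariano \cite{BGM} for the Heisenberg group, and the couplings of B\'en\'efice \cite{BenSU} and of Luo and Neel \cite{LN} on curved model spaces. B\'en\'efice \cite{Ben} reached all Carnot groups of step $2$, with a control of exit times; see also \cite{ABBF}. In these constructions one reads the first path over a whole interval in order to draw the second path over that same interval.

In higher step, successful couplings exist for an abstract reason. Heat kernel estimates \cite{VSC} bound the total variation distance, and maximal couplings always exist \cite{SS}. This argument uses the analytic estimates instead of proving them, and it gives no control on how much of the future is needed.

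We show here that no knowledge of the future is needed, whatever the step.

\subsection{Main results}
We denote by $d$ the Carnot-Carath\'eodory distance.

\begin{thm}\label{thm:carnot}
Let $\Ge$ be a Carnot group, $g,\tg\in\Ge$ and $R>0$. Let $(\bbb_t)_t$ be a Brownian motion on $\Ge$ starting from $g$. There exists a Brownian motion $(\tbbb_t)_t$ starting from $\tg$, adapted to the filtration of $(\bbb_t)_t$, such that the coupling $(\bbb,\tbbb)$ is successful. For all $\theta\in(0,1)$ and $t\geq R^2$:
\begin{equation}\label{eq:main}
\pr(\tau>t)\leq C_\theta\,\frac{d(g,\tg)}{R}\left(\frac{R}{\sqrt t}\right)^{\theta},
\end{equation}
where $C_\theta$ depends only on $\Ge$ and $\theta$.
\end{thm}

Here $\tbbb$ has the law of a Brownian motion, but it is not a Brownian motion for the filtration of $\bbb$. The parameter $R$ is the scale to which the coupling is tuned. For a given time $t$, the choice $R=\sqrt t$ gives $\pr(\tau>t)\leq Cd(g,\tg)/\sqrt t$. This is the order of the total variation distance for a small horizontal displacement. For a fixed $R$ we get one coupling with $\pr(\tau>t)\leq t^{-1/2+o(1)}$, and this exponent cannot be improved for any pair of starting points:

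\begin{prop}\label{prop:lower}
Every non-anticipating coupling of Brownian motions on a Carnot group, started from two distinct points, satisfies $\liminf_{t\to\infty}\sqrt t\,\pr(\tau>t)>0$.
\end{prop}

On the free Carnot group of rank $n$ and step $N$, the Brownian motion is a Brownian motion of $\R^n$ together with its iterated Stratonovich integrals of order at most $N$. For these integrals, Theorem \ref{thm:carnot} proves Kendall's conjecture with one of the two conditions of Definition \ref{def:NA} in place of both.

The second result needs no group structure. Let $V_1,\dots,V_n$ be smooth vector fields satisfying the H\"ormander condition on a compact connected manifold $M$ without boundary, and let $d$ be their control distance. For smooth functions $b_i$, set
\begin{equation}\label{eq:L}
L=\frac12\sum_{i=1}^nV_i^2+\sum_{i=1}^nb_iV_i.
\end{equation}
This includes the Brownian motion of any compact subRiemannian manifold with any smooth volume. There is no assumption of curvature or of equiregularity.

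\begin{thm}\label{thm:manifold}
There is a constant $C$ such that, for all $x,\tx\in M$ and $0<R\leq1$, there exists a successful non-anticipating coupling of $L$-diffusions starting from $(x,\tx)$ with
\[
\esp[\tau\wedge R^2]\leq CR\,d(x,\tx).
\]
In particular $\pr(\tau>R^2)\leq Cd(x,\tx)/R$.
\end{thm}

In both settings, the probability that one of the processes leaves a ball of radius $R$ before $\tau$ is also linear in the initial distance (Theorem \ref{thm:exit}). If one only asks for some polynomial rate, much less structure is needed.

\begin{thm}\label{thm:gaussian}
Consider a conservative diffusion on a complete separable metric space $(E,d)$, with $x\mapsto\pr_x$ weakly continuous. Suppose that it has a transition density with respect to a doubling measure $\mu$ and that, for all $t>0$ and $x,y\in E$,
\[
\frac{e^{-Kd(x,y)^2/t}}{K\mu(B(x,\sqrt t))}\leq \hk_t(x,y)\leq \frac{Ke^{-d(x,y)^2/(Kt)}}{\mu(B(x,\sqrt t))}.
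\]
Then there are $\alpha,C>0$ such that, from any $(x,\tx)$, there exists a non-anticipating coupling with $\pr(\tau>t)\leq C\big(d(x,\tx)/\sqrt t\big)^\alpha$ for all $t>0$.
\end{thm}

This applies to sub-Laplacians on Lie groups of polynomial growth, to uniformly elliptic operators in divergence form with measurable coefficients (see \cite{VSC,SC}), and to the subRiemannian manifolds with non-negative generalized curvature of \cite{BBG}.

The main idea is to replace anticipation by delay. If the follower aims at the position which the leader had $\ell$ units of time ago, then the next $\ell$ units of the path it imitates have already been observed. We proceed in two stages.
\begin{itemize}
\item The follower joins the trail of the leader. On a Carnot group this is done one coordinate at a time. Creating a delay disturbs the coordinates already matched, and the sharp rate comes from using delays much shorter than the natural time scale of the coordinate being treated.
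\item The follower catches up. It passes through the same sequence of points as the leader, but redraws the travel time between two consecutive points. The delay is then a positive martingale, which vanishes in finite time.
\end{itemize}

Several ingredients are borrowed. Starting with a reflection coupling \cite{LR} and then correcting the vertical coordinates on blocks of time is the scheme of \cite{BGM,Ben}. Our elementary vertical move is a form of the Mineka coupling \cite{Mineka}. The first stage produces a shift-coupling in the sense of Aldous and Thorisson \cite{AT}. Cranston and Wang \cite{CW} showed that a Harnack inequality in time makes shift-coupling and coupling equivalent. Our second stage is a construction of this kind which respects the flow of information.

\begin{NB}
Our couplings are not co-adapted, and we make no claim about the two-sided form of Kendall's conjecture. Time integrals, and more generally non-horizontal drifts, are not covered. Proposition \ref{prop:lower} shows that the rate $1/t$, obtained in \cite{BGM,Ben} for two points of the same fiber, does require knowledge of the future.
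\end{NB}

\subsection{Organisation of the paper}
Section \ref{sec:prelim} contains the preliminaries. In Section \ref{sec:delay} we set up couplings with a delay, show how to catch up, and prove Theorem \ref{thm:gaussian}. Theorem \ref{thm:carnot} and Proposition \ref{prop:lower} are proven in Section \ref{sec:carnot}, and Theorem \ref{thm:manifold} in Section \ref{sec:manifold}. Exit times and gradient estimates are the subjects of Sections \ref{sec:exit} and \ref{sec:gradient}. Constants denoted by $C$ may change from line to line. They never depend on the starting points or on $R$.

\section{Carnot groups}\label{sec:prelim}
\subsection{SubRiemannian structure}
A Carnot group $\Ge$ is a connected, simply connected Lie group whose Lie algebra is $\mathfrak g=\mathfrak g_1\oplus\dots\oplus\mathfrak g_s$, with $[\mathfrak g_1,\mathfrak g_k]=\mathfrak g_{k+1}$ and $\mathfrak g_{s+1}=\{0\}$. Fix a basis $Y_1,\dots,Y_m$ with $Y_j\in\mathfrak g_{k_j}$ and $k_1\leq\dots\leq k_m$. The basis $Y_1,\dots,Y_n$ of $\mathfrak g_1$ is declared orthonormal. This defines the left-invariant distance $d$, and we set $|g|:=d(e,g)$. The dilations $\delta_r$ are the automorphisms acting by $r^k$ on $\mathfrak g_k$, so that $|\delta_rg|=r|g|$. The Haar measure is invariant on both sides.

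Define coordinates by $g=\exp\big(\sum_jz_j(g)Y_j\big)$. The horizontal part $(z_1(g),\dots,z_n(g))$ has Euclidean norm at most $|g|$ and, by homogeneity,
\begin{equation}\label{eq:coord}
|z_j(g)|^{1/k_j}\leq C|g|.
\end{equation}
Set $N_j:=\{z_1=\dots=z_j=0\}$, so that $N_m=\{e\}$. A bracket with $Y_i$ has degree larger than $k_i$. Hence each $N_j$ is a normal subgroup and $N_{j-1}/N_j$ is central in $\Ge/N_j$. In other words:
\begin{equation}\label{eq:central}
z_j(\xi^{-1}w\,\xi\,w')=z_j(w)+z_j(w')\quad\text{for all }w,w'\in N_{j-1},\ \xi\in\Ge.
\end{equation}

\subsection{Subelliptic Brownian motion}
The Brownian motion on $\Ge$ solves $d\bbb_t=\sum_{i\leq n}Y_i(\bbb_t)\circ dB^i_t$, where $B$ is a Brownian motion in $\R^n$, called its driver. When $\bbb_0=e$, the process $(\delta_r\bbb_{t/r^2})_t$ is again a Brownian motion, and $\bbb_t$ has a positive density $\hk_t$ \cite{VSC}. We use no estimate on $\hk_t$ or on its derivatives.

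For a continuous path $\gamma:[0,T]\to\Ge$, set
\[
\|\gamma\|:=\sup_{0\leq t_0<\dots<t_l\leq T}\Big(\sum_i d(\gamma_{t_i},\gamma_{t_{i+1}})^{5/2}\Big)^{2/5}.
\]
This quantity bounds the diameter of $\gamma$ and is subadditive under concatenation. We need two facts from the theory of rough paths.

The first one is a Burkholder-Davis-Gundy inequality. If $\bbb$ is a Brownian motion for some filtration and $T$ is a finite stopping time of this filtration, then for $q\geq1$:
\begin{equation}\label{eq:BDG}
\esp\big[\|\bbb|_{[0,T]}\|^q\big]\leq C_q\,\esp[T^{q/2}].
\end{equation}
For the free groups of step $2$ this is \cite[Theorem 14.12]{FV}. The general case follows from the estimate of the Lyons lift \cite[Theorem 9.5]{FV} and from the $1$-Lipschitz projection of a free group onto $\Ge$.

The second one is the Euler estimate. Let $\Fr$ be the free Carnot group of rank $n$ and step $N\geq2$, and let $V_1,\dots,V_n$ be smooth compactly supported vector fields on a Euclidean space. A path $\gamma$ in $\Fr$ with $\|\gamma\|<\infty$ drives the rough differential equation $dy=\sum_iV_i(y)d\gamma^i$. We denote by $x\cdot\gamma$ the endpoint of the solution started from $x$. The solution is continuous, depends only on the increments of $\gamma$, and is compatible with concatenation. It is the ordinary solution if $\gamma$ is a Lipschitz horizontal curve, and the Stratonovich solution if $\gamma$ is a Brownian motion. By \cite[Corollary 10.15]{FV}, if $\gamma$ and $\gamma'$ have the same total increment and $\|\gamma\|,\|\gamma'\|\leq\rho\leq1$, then in Euclidean norm
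\begin{equation}\label{eq:euler}
|x\cdot\gamma-x\cdot\gamma'|\leq C\rho^{N+1}.
\end{equation}

\section{Couplings with a delay}\label{sec:delay}
In this section $(E,d)$ is a complete separable metric space. The family $(\pr_x)_x$ of laws on $C([0,\infty),E)$ is strong Markov and weakly continuous in $x$. A bridge is a regular conditional law of the diffusion on a bounded interval given its endpoint. All kernels are chosen Borel in their parameters.

\subsection{Fair pieces}
A \emph{piece} is a continuous path $\gamma:[0,T]\to E$ with a finite duration $T\geq0$.

\begin{defi}
A random piece starting from $x$ is \emph{fair} if, once prolonged by a path of conditional law $\pr_{\gamma_T}$, it has the law $\pr_x$.
\end{defi}

The diffusion stopped at a finite stopping time, or at an independent finite time, is fair.

\begin{lemme}\label{lem:glue}
Let $(\cG_k)_{k\geq0}$ be a filtration and $\gamma_1,\gamma_2,\dots$ be random pieces. The first one starts from $x$, and each other one starts where the previous one ends. Suppose that $\gamma_{k+1}$ is $\cG_{k+1}$-measurable and conditionally fair given $\cG_k$, and that the total duration $T$ is a.s. finite. Then the concatenation $\gamma$ extends continuously to $[0,T]$ and is fair.
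\end{lemme}
\begin{proof}
Let $T_k$ be the total duration of the first $k$ pieces. Given $\cG_k$, the prolongation of $\gamma_{k+1}$ has law $\pr_{\gamma(T_k)}$. By induction, $\gamma|_{[0,T_k]}$ is fair for every $k$.

Fix $t,\varepsilon,\eta>0$. Consider the event that $\gamma$ moves by more than $\varepsilon$ between two times of $[0,T_k\wedge t]$ at distance at most $\eta$. It increases with $k$. Its probability is bounded by that of the corresponding event on $[0,t]$ under $\pr_x$, which tends to $0$ with $\eta$. Thus $\gamma$ is a.s. uniformly continuous and extends to $[0,T]$.

Let $F$ be bounded and continuous on the path space, and denote concatenation by $*$. By weak continuity, $\int F(\gamma|_{[0,T_k]}*w)\,\pr_{\gamma(T_k)}(dw)$ converges a.s. to $\int F(\gamma*w)\,\pr_{\gamma(T)}(dw)$. The first integral has expectation $\int F\,d\pr_x$ for every $k$, hence so does the second one.
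\end{proof}

Pieces of duration $0$ are allowed, so the lemma also covers a random finite number of pieces.

\begin{lemme}\label{lem:size}
Let $\gamma$ be a fair piece of Brownian motion on a Carnot group, with duration $T$. For $q\geq1$ and $0<R\leq\infty$:
\[
\esp\big[(\|\gamma\|\wedge R)^q\big]\leq C_q\,\esp\big[(T\wedge R^2)^{q/2}\big].
\]
\end{lemme}
\begin{proof}
Let $W$ be the prolongation of $\gamma$ and $\mathcal H_t:=\sigma(W_u,\mathbf 1_{\{T\leq u\}};\,u\leq t)$. We claim that $W$ is a Brownian motion for $(\mathcal H_t)_t$. Let $G$ be a bounded function of $(W_t^{-1}W_{t+u})_{u\geq0}$ with $\esp[G]=0$. Conditioning on $\gamma$ and using the Markov property of the added path at time $t-T$, we get $\esp[FG\mathbf 1_{\{T\leq t\}}]=0$ for every bounded $\mathcal H_t$-measurable $F$. On $\{T>t\}$, such an $F$ agrees with a bounded function $F'$ of $W|_{[0,t]}$. As $W$ has the law of a Brownian motion,
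\[
\esp[FG\mathbf 1_{\{T>t\}}]=\esp[F'G]-\esp[F'G\mathbf 1_{\{T\leq t\}}]=0.
\]
This proves the claim. It remains to apply \eqref{eq:BDG} to the stopping time $T\wedge R^2$ and, if $R<\infty$, to note that $R^q\pr(T>R^2)\leq\esp[(T\wedge R^2)^{q/2}]$.
\end{proof}

\subsection{Moves}\label{subsec:moves}
Let $X$ be the leader and let $U_1,U_2,\dots$ be independent uniform variables, independent of $X$. Denote by $(\cF_t)_t$ the usual augmentation of $\sigma(X_u,\,u\leq t;\ U_k,\,k\geq1)$.

We build the follower by successive moves. After $k$ moves it is defined on an interval $[0,\tS_k]$, and it has used the leader only on an interval $[0,S_k]$, with $S_k\leq\tS_k$ and $S_0=\tS_0=0$. The time $S_k$ is a stopping time for the filtration of $X$ enlarged by $U_1,\dots,U_k$. Set
\[
\cG_k:=\sigma\big(U_1,\dots,U_k,\,X|_{[0,S_k]}\big).
\]
Given $\cG_k$, the path $(X_{S_k+u})_{u\geq0}$ has law $\pr_{X_{S_k}}$ and is independent of $U_{k+1}$. We call $X_{S_k}$ and $\tX_{\tS_k}$ the \emph{current points}, and $\ell_k:=\tS_k-S_k$ the \emph{delay}.

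A move reads a piece $\gamma=X|_{[S_k,S_{k+1}]}$ and appends a piece $\tga$ to the follower. Its \emph{duration} is that of $\tga$. It has to satisfy two conditions:
\begin{itemize}
\item[(M1)] $\tga$ is $\cG_{k+1}$-measurable and conditionally fair given $\cG_k$;
\item[(M2)] $\tS_{k+1}$ is a stopping time of $(\cF_t)_t$ and $(\tX_{t\wedge\tS_{k+1}})_t$ is adapted to $(\cF_t)_t$.
\end{itemize}

The basic example is a \emph{block move}. Choose, in a $\cG_k$-measurable way, a joint law for two pieces $(\gamma,\tga)$ starting from the current points. We require that $\tga$ is fair and that $\gamma$ is the diffusion run for an independent time $T\leq\ell_k$. Split $U_{k+1}$ into two independent uniform variables. Draw $T$ with the first one and read $\gamma=X|_{[S_k,S_k+T]}$. With the second one, draw $\tga$ from its conditional law given $\gamma$. Condition (M1) is clear. Since
\[
S_k+T\leq\tS_k,
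\]
the whole piece $\tga$ is $\cF_{\tS_k}$-measurable, which gives (M2).

A \emph{free move} of duration $h$ is the block move in which $T=0$ and $\tga$ is the diffusion run for the time $h$. It is always available, and it increases the delay by $h$.

\begin{lemme}\label{lem:merge}
Suppose that a.s. $S_k$ and $\tS_k$ have the same finite limit $\sigma$, and that the current points coincide for all large $k$. Then $\sigma$ is a stopping time of $(\cF_t)_t$, and $\tX|_{[0,\sigma]}$ is an adapted fair piece ending at $X_\sigma$. Setting $\tX_t:=X_t$ for $t\geq\sigma$ gives a non-anticipating coupling with $\tau\leq\sigma$.
\end{lemme}
\begin{proof}
The first assertion follows from (M1), (M2), Lemma \ref{lem:glue} and the continuity of the paths. Given $\cF_\sigma$, the path $(X_{\sigma+u})_u$ has law $\pr_{X_\sigma}$, so $\tX$ has the required law by fairness. Finally $\tX$ is adapted to $(\cF_t)_t$, for which $X$ is Markov.
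\end{proof}

\subsection{The follower is on the trail of the leader}
We denote by $\mu_1\wedge\mu_2$ the largest measure dominated by both $\mu_1$ and $\mu_2$.

\begin{prop}\label{prop:catch}
Suppose that $P_t(y,\cdot)\wedge P_{2t}(y,\cdot)$ has mass at least $c_0>0$ for all $y\in E$ and $t>0$. Suppose that the current points coincide and that the delay is $\ell$. There is a sequence of block moves along which the current points keep coinciding and the delay tends a.s. to $0$. Its total duration $\Theta'$ satisfies
\[
\esp[(\Theta')^a]\leq C(a,c_0)\,\ell^a\quad\text{for all }a\in(0,1).
\]
\end{prop}
\begin{proof}
We may suppose that $\ell>0$. Let $y$ be the common current point, $\mu_1:=P_{\ell/2}(y,\cdot)$ and $\mu_2:=P_\ell(y,\cdot)$. Let $\nu$ be the multiple of $\mu_1\wedge\mu_2$ with mass $c_0$. We define the joint law of two durations $T,\tilde T$ and of a point $y'$ by the following table:
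\[
\begin{array}{c|cccc}
(T,\tilde T)&(\ell/2,\ell/2)&(\ell/2,\ell)&(\ell,\ell/2)&(\ell,\ell)\\ \hline
\text{measure for }y'&(\mu_1-\nu)/2&\nu/2&\nu/2&(\mu_2-\nu)/2
\end{array}
\]
Given these variables, let $\gamma$ and $\tga$ be independent bridges from $y$ to $y'$, with durations $T$ and $\tilde T$. Each duration is uniform on $\{\ell/2,\ell\}$, and given that it equals $t$, the point $y'$ has law $P_t(y,\cdot)$. Thus each piece is the diffusion run for an independent time. Since $T\leq\ell$, we have defined a block move.

After this move both current points are equal to $y'$. The delay is $\ell+\tilde T-T=A\ell$, where $A$ takes the values $\frac12,1,\frac32$ with probabilities $\frac{c_0}2,1-c_0,\frac{c_0}2$. By strict concavity, $\esp[A^a]<1$.

We now repeat the move. The delay $\ell_i$ after $i$ repetitions satisfies $\esp[\ell_i^a]=\esp[A^a]^i\ell^a$, and the next move lasts at most $\ell_i$. Hence
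\[
\esp[(\Theta')^a]\leq\sum_{i\geq0}\esp[\ell_i^a]=\frac{\ell^a}{1-\esp[A^a]}.
\]
The convergence of this series also shows that $\ell_i\to0$ a.s.
\end{proof}

\subsection{Diffusions with Gaussian bounds}
\begin{proof}[Proof of Theorem \ref{thm:gaussian}]
The upper bound and the doubling property give a constant $K_1$ such that $\int d(x,y)P_t(x,dy)\leq K_1\sqrt t$. Integrating the lower bound on $B(x,\sqrt t)$, we find $c_0\in(0,1)$ such that $P_t(x,\cdot)\wedge P_u(y,\cdot)$ has mass at least $c_0$ whenever $u\in\{t,2t\}$ and $d(x,y)\leq(2K_1+1)\sqrt t$.

Suppose that the current points are at distance $r>0$. Make a free move of duration $r^2$. With probability at least $\frac12$, the distance is then at most $(2K_1+1)r$. Next make the block move in which both durations are $r^2$, the endpoints are maximally coupled, and the pieces are bridges. The new distance $r'$ satisfies $\pr(r'=0)\geq c_0/2$ and $\esp[r']\leq(1+3K_1)r$. By the H\"older inequality,
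\[
\esp[(r')^\alpha]\leq(1+3K_1)^\alpha(1-c_0/2)^{1-\alpha}\,r^\alpha,
\]
and we fix $\alpha\in(0,1)$ so small that the factor in front of $r^\alpha$ is less than $1$.

Repeat these two moves until the current points coincide, which takes a.s. finitely many steps. Summing a geometric series, the total duration $\Theta$ satisfies $\esp[\Theta^{\alpha/2}]\leq Cd(x,\tx)^\alpha$. The delay is then at most $\Theta$. Proposition \ref{prop:catch} and Lemma \ref{lem:merge} give $\esp[\tau^{\alpha/2}]\leq Cd(x,\tx)^\alpha$, and we conclude with the Markov inequality.
\end{proof}

\section{The coupling strategy on Carnot groups}\label{sec:carnot}
We now take $E=\Ge$. The \emph{discrepancy} between the current points is $D:=\bbb_{S_k}^{-1}\tbbb_{\tS_k}$. If the leader and the follower advance by the increments $\xi$ and $\txi$, it becomes
\begin{equation}\label{eq:update}
D'=\xi^{-1}D\,\txi.
\end{equation}

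\subsection{Elementary moves and strategies}
Besides free moves, we use two kinds of moves. Both leave the delay unchanged.

\medskip\noindent\textbf{The reflection move.} Let $v\in\R^n\setminus\{0\}$ be the horizontal part of $D$. The increment of the driver of the follower on $[\tS_k,\tS_k+u]$ is the reflection in $v^\perp$ of the increment of the driver of the leader on $[S_k,S_k+u]$. We stop when the horizontal part of the discrepancy vanishes. Conditions (M1) and (M2) hold since $S_k\leq\tS_k$. The duration $T$ is the hitting time of $|v|/2$ by a real Brownian motion, so that
\begin{equation}\label{eq:reflection}
\pr(T>t)\leq|D|/\sqrt t.
\end{equation}

\noindent\textbf{The vertical move of index $j>n$ and size $a>0$.} This is a block move in which both durations are equal to $h:=a^{2/k_j}$. It requires a delay at least $h$. Let $\xi$ be the increment of the leader. Draw a uniform sign $\epsilon$ and set
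\[
\txi:=\xi\exp(\epsilon aY_j)\quad\text{with probability}\quad 1\wedge\frac{\hk_h(\xi\exp(\epsilon aY_j))}{\hk_h(\xi)},
\]
and $\txi:=\xi$ otherwise. This Metropolis rule is reversible for $\hk_h$, because the Haar measure is right-invariant. So $\txi$ has density $\hk_h$, and the follower runs a bridge with this increment.

If $D\in N_{j-1}$, then $D'\in N_{j-1}$. By \eqref{eq:central} and scaling, $z_j(D')-z_j(D)$ equals $a$ or $-a$, each with probability $\pi_j/2$, and equals $0$ otherwise. Here
\[
\pi_j:=\int_\Ge\hk_1(\xi)\wedge\hk_1(\xi\exp Y_j)\,d\xi>0.
\]

\medskip
A \emph{strategy} is a Borel rule which, from an initial discrepancy $D$ and a zero delay, chooses successive free, reflection and vertical moves. It must stop a.s. after finitely many moves, and it then either \emph{succeeds} or \emph{gives up}. A strategy can also be played from a positive delay, by ignoring it. If $\Theta$ is the total duration, the \emph{cost} is
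\[
\cost:=\sqrt\Theta\wedge1\ \text{ if the strategy succeeds},\qquad \cost:=1\ \text{ if it gives up}.
\]
For $p\leq2$, the quantity $\cost^p$ is subadditive when strategies are played one after the other.

The two pieces produced by a strategy are fair and last at most $\Theta$. By \eqref{eq:update} and Lemma \ref{lem:size}, the final discrepancy $D'$ satisfies, for $p\geq1$,
\begin{equation}\label{eq:finalsize}
\esp\big[(|D'|\wedge1)^p\big]\leq C\big(|D|+\esp[\cost^p]\big).
\end{equation}

\subsection{Matching the coordinates one by one}
The main estimate is the following.

\begin{prop}\label{prop:induction}
Let $n\leq j\leq m$ and $p\in(1,2)$. There exist a constant $C$ and a strategy such that, for every initial discrepancy $D\in\Ge$, the final discrepancy belongs to $N_j$ in case of success, and
\[
\esp[\cost^p]\leq C|D|.
\]
\end{prop}

\begin{proof}
For $j=n$, use one reflection move, or no move if $D\in N_n$. By \eqref{eq:reflection},
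\[
\esp[\cost^p]=\int_0^1pu^{p-1}\pr(T>u^2)\,du\leq\frac p{p-1}|D|.
\]

Let $j>n$ and suppose that the statement holds for $j-1$ and all exponents in $(1,2)$. Set $k:=k_j\geq2$. Given $p$, choose $q$ and $\lambda$ close enough to $1$ to have
\begin{equation}\label{eq:exponents}
1<q<\lambda\qquad\text{and}\qquad q\leq p\big(1-(k-1)(\lambda-1)\big).
\end{equation}
In particular $q<p<k$. Let $\Sigma$ be the strategy given by the induction hypothesis for the exponent $q$.

We first define a \emph{round}. It starts from a discrepancy $w\in N_{j-1}$ such that $z:=z_j(w)\neq0$ and $r:=|z|^{1/k}\leq r_*$, where $r_*\leq\frac12$ will be fixed below. Set $h:=r^{2\lambda}$.
\begin{enumerate}
\item Make a free move of duration $h$, with increment $\eta$. The discrepancy becomes $w\eta$. Play $\Sigma$ as if the discrepancy were $\eta$, and give up if $\Sigma$ does. Otherwise, let $\xi,\txi$ be the total increments during $\Sigma$, so that $\eta':=\xi^{-1}\eta\txi\in N_{j-1}$. The true discrepancy is $\xi^{-1}w\xi\,\eta'\in N_{j-1}$. By \eqref{eq:central}, its $j$-th coordinate is
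\[
z'=z+\Delta,\qquad\Delta:=z_j(\eta').
\]
\item If $z'=0$ or $|z'|>2|z|$, the round is over. Otherwise set $J:=\lceil2|z|h^{-k/2}\rceil$ and $a:=|z'|/J$. Repeat vertical moves of index $j$ and size $a$ until the $j$-th coordinate is $0$ or $2z'$. These moves are available, since $a^{2/k}\leq h$ and the delay is at least $h$.
\end{enumerate}
Let $\cost_{\rm rd}$ be the cost of the round, which counts as a success unless $\Sigma$ gave up. Let $r'$ be the final value of $|z_j|^{1/k}$, with the convention $r':=0$ if $\Sigma$ gave up. The following lemma is proven after the present proof.

\begin{lemme}\label{lem:round}
If $r_*$ is small enough, there are constants $C$ and $\kappa<1$ such that, for $0<r\leq r_*$:
\[
\esp[\cost_{\rm rd}^p]\leq Cr^q,\qquad\esp[(r'\wedge1)^q]\leq\kappa r^q,\qquad\pr(r'=0)\geq\frac14.
\]
\end{lemme}

The strategy for the index $j$ is now as follows. Play $\Sigma$ from $D$, and give up if it does. Otherwise the discrepancy is in $N_{j-1}$, and we play rounds as long as $0<|z_j|^{1/k}\leq r_*$. We succeed if a discrepancy in $N_j$ is reached. We give up if $|z_j|^{1/k}>r_*$, or if a round gives up. By the last inequality of Lemma \ref{lem:round}, the number of rounds is a.s. finite.

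Let $r_0$ be the value of $|z_j|^{1/k}$ after the initial use of $\Sigma$, with $r_0:=0$ if $\Sigma$ gave up. For $i\geq1$, let $r_i$ be the value $r'$ of the $i$-th round, with $r_i:=0$ if this round is not played. By \eqref{eq:coord} and \eqref{eq:finalsize}, $\esp[(r_0\wedge1)^q]\leq C|D|$. Lemma \ref{lem:round} then gives
\[
\esp[(r_i\wedge1)^q]\leq C\kappa^i|D|.
\]
Denote by $\cost_0$ the cost of the initial use of $\Sigma$. Since $\cost_0^p\leq\cost_0^q$, subadditivity yields
\begin{align*}
\esp[\cost^p]&\leq\esp[\cost_0^q]+\sum_{i\geq0}\Big(C\,\esp\big[r_i^q\mathbf 1_{\{r_i\leq r_*\}}\big]+\pr(r_i>r_*)\Big)\\
&\leq C|D|+C\sum_{i\geq0}\esp[(r_i\wedge1)^q]\leq C|D|.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:round}]
Let $\cost_1$ be the cost of the first step and let $\Omega_1$ be the event that $\Sigma$ succeeds. We have $\esp|\eta|=C\sqrt h=Cr^\lambda$. The induction hypothesis, \eqref{eq:coord} and \eqref{eq:finalsize} give
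\begin{equation}\label{eq:step1}
\esp[\cost_1^q]\leq h^{q/2}+C\esp|\eta|\leq Cr^\lambda,\qquad
\esp\big[(|\Delta|\wedge1)^{q/k}\mathbf 1_{\Omega_1}\big]\leq Cr^\lambda.
\end{equation}
These constants do not depend on $r_*$.

In the second step, $|z_j|/a$ is a lazy simple random walk, started from $J$ and stopped on $\{0,2J\}$. It ends at $0$ with probability $\frac12$, and the mean number of moves is $J^2/\pi_j$. Each move lasts at most $h$, and $J\leq3r^{-k(\lambda-1)}$. So the mean duration of this step is at most
\[
Cr^{2\lambda-2k(\lambda-1)}=Cr^{2(1-(k-1)(\lambda-1))}.
\]
By the Jensen inequality and \eqref{eq:exponents}, its cost $\cost_2$ satisfies $\esp[\cost_2^p]\leq Cr^q$. As $\cost_1^p\leq\cost_1^q$ and $\lambda>q$, the first inequality of the lemma follows.

For the second one, we split $\Omega_1$ into two parts. If $|z'|\leq2|z|$, then $|\Delta|\leq3|z|\leq1$, and the conditional expectation of $(r')^q$ given the first step is
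\[
\tfrac12|2z'|^{q/k}\leq2^{q/k-1}\big(r^q+|\Delta|^{q/k}\big).
\]
If $|z'|>2|z|$, then $(r')^k=|z'|\leq2|\Delta|$. Using \eqref{eq:step1} in both cases, we get
\[
\esp[(r'\wedge1)^q]\leq\big(2^{q/k-1}+Cr^{\lambda-q}\big)r^q.
\]
Since $q<k$ and $q<\lambda$, the factor is at most some $\kappa<1$ when $r_*$ is small.

Finally, \eqref{eq:step1} gives $\pr(\Omega_1\cap\{|\Delta|>|z|\})\leq Cr^{\lambda-q}$, which is at most $\frac12$ when $r_*$ is small. Outside this event, $r'=0$ with conditional probability at least $\frac12$.
\end{proof}

\subsection{Construction of the coupling}
For $\theta\in(0,1)$, set $\phi_\theta(u):=\min(u^{3/4},u^{\theta/2})$. This function is increasing and concave, hence subadditive, and $\phi_\theta(u)\geq u\wedge1$. We prove a more precise form of Theorem \ref{thm: placeholder}\hspace{0pt}%
\footnote{That is, of Theorem \ref{thm:carnot}.}

\begin{thm}\label{thm: placeholder}\label{thm:precise}
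Let $g,\tg\in\Ge$, $R>0$, and let $\bbb$ be a Brownian motion starting from $g$. In the augmented filtration of $\bbb$, there exist a finite stopping time $\sigma$ and an adapted fair piece $\tbbb|_{[0,\sigma]}$ going from $\tg$ to $\bbb_\sigma$, such that
\begin{equation}\label{eq:precise}
\esp\big[\phi_\theta(\sigma/R^2)\big]\leq C_\theta\,\frac{d(g,\tg)}R\quad\text{for all }\theta\in(0,1).
\end{equation}
The construction is Borel in $(g,\tg)$. In particular $\esp[\sigma\wedge R^2]\leq CR\,d(g,\tg)$.
\end{thm}

\begin{proof}
By dilation we may suppose that $R=1$. Set $D:=g^{-1}\tg$; if $D=e$, take $\sigma=0$. In the first three steps we use the auxiliary variables $U_k$. They are removed in the last one.

\medskip\noindent\emph{Step 1: one attempt.} Take the strategy of Proposition \ref{prop:induction} for $j=m$ and $p=\frac32$. Modify it so that it gives up instead of exceeding the total duration $1$: a free or vertical move which would end later is not started, and a reflection move is interrupted at this time. This does not change the cost. We call the result an \emph{attempt with horizon $1$}. It gives up with probability at most $1\wedge C|D|$.

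Let $D'$ be its final discrepancy and $\xi,\txi$ its total increments. In case of success, $D'=e$. Since $u^\theta\leq1+u^{3/2}$,
\[
|D'|^\theta\leq\big(|D|^\theta+2\big)\mathbf 1_{\{\text{give up}\}}+|\xi|^{3/2}+|\txi|^{3/2}.
\]
Both pieces last at most $\cost^2$. Lemma \ref{lem:size} therefore gives $\esp[|D'|^\theta]\leq C|D|$.

By dilation, we get for each $H>0$ an attempt with horizon $H$. It lasts at most $H^2$ and satisfies
\begin{equation}\label{eq:attempt}
\pr(D'\neq e)\leq C|D|/H,\qquad\esp[|D'|^\theta]\leq CH^{\theta-1}|D|.
\end{equation}

\noindent\emph{Step 2: joining the trail.} Make a first attempt with horizon $1$. Let $D_i$ be the discrepancy after $i$ attempts. As long as $D_i\neq e$, make a new attempt with horizon $i|D_i|$. Its conditional probability of failure is at most $C/i$, so a.s. $D_i=e$ for large $i$. By \eqref{eq:attempt},
\[
\esp[|D_{i+1}|^\theta]\leq Ci^{\theta-1}\esp[|D_i|^\theta],\quad\text{hence}\quad
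\esp[|D_{i+1}|^\theta]\leq C^{i+1}(i!)^{\theta-1}|D|.
\]
Let $\Theta$ be the total duration of the attempts and $\cost$ the cost of the first one. Then
\[
\esp[\phi_\theta(\Theta)]\leq\esp[\cost^{3/2}]+\sum_{i\geq1}i^\theta\,\esp[|D_i|^\theta]\leq C_\theta|D|.
\]

\noindent\emph{Step 3: catching up.} The current points now coincide, with a delay $\ell\leq\Theta$. By scaling, Proposition \ref{prop:catch} applies with $c_0=\int\hk_1\wedge\hk_2>0$. Using it with $a=\frac34$ and with $a=\frac\theta2$, we get $\esp[\phi_\theta(\Theta')\,|\,\ell]\leq C_\theta\phi_\theta(\ell)$. Lemma \ref{lem:merge} applies with $\sigma=\Theta+\Theta'$, and \eqref{eq:precise} follows by subadditivity.

\medskip\noindent\emph{Step 4: removing the auxiliary variables.} Set $h:=|D|^2$ and begin with the adapted fair piece
\[
\tbbb_t:=\tg\,\delta_{\sqrt2}\big(g^{-1}\bbb_{t/2}\big),\qquad0\leq t\leq h.
\]
Let $\mathcal A:=\sigma(\bbb|_{[0,h/2]},\bbb_h)$. Given $\mathcal A$, the real variable $z_1(\bbb_{3h/4})$ has a density. Its image $U$ under its conditional distribution function is thus uniform and independent of $\mathcal A$. It is known at time $h$, and $(\bbb_h^{-1}\bbb_{h+u})_u$ is independent of $(\mathcal A,U)$.

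Split $U$ into a sequence of independent uniform variables. Conditionally on $\mathcal A$, apply Steps 1 to 3 with this sequence to the leader $(\bbb_{h+u})_u$ and to a follower starting from $\tbbb_h$. The first piece is $\mathcal A$-measurable and the second one is conditionally fair given $\mathcal A$, so their concatenation is fair. It is adapted to the filtration of $\bbb$. Finally, $\phi_\theta(h)\leq|D|$ and $\esp[d(\bbb_h,\tbbb_h)]\leq C|D|$, so \eqref{eq:precise} still holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:carnot}]
Set $\tbbb_t:=\bbb_t$ for $t\geq\sigma$. By fairness and the strong Markov property, $\tbbb$ is a Brownian motion, and $\tau\leq\sigma$. Since $\phi_\theta(u)=u^{\theta/2}$ for $u\geq1$, \eqref{eq:main} follows from \eqref{eq:precise} and the Markov inequality.
\end{proof}

\subsection{Optimality of the exponent}
For co-adapted couplings on the Heisenberg group, the obstruction coming from the horizontal coordinates was found in \cite{BGM}. It persists under the one-sided assumption.

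\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $X$ and $\tX$ be the horizontal parts of $\bbb$ and $\tbbb$. They are Brownian motions in $\R^n$. For a standard Gaussian variable $Z$, set $u(t,y):=\esp[\sign(y+\sqrt tZ)]$. We have $\sqrt t\,|u(t,y)|\leq|y|$, and $\sqrt t\,u(t,y)\to\sqrt{2/\pi}\,y$ as $t\to\infty$.

Fix $t_0\geq0$, an index $i$ and a Borel function $\psi$ with $|\psi|\leq1$. We use Definition \ref{def:NA} for the leader, and the Markov property of the follower in its own filtration. For $t>t_0$:
\[
\Big|\esp\Big[\psi(\tX_{t_0})\big(u(t-t_0,X^i_{t_0})-u(t-t_0,\tX^i_{t_0})\big)\Big]\Big|
=\Big|\esp\Big[\psi(\tX_{t_0})\big(\sign X^i_t-\sign\tX^i_t\big)\Big]\Big|\leq2\pr(\tau>t).
\]
Suppose that $\sqrt t\,\pr(\tau>t)\to0$ along a sequence $t\to\infty$. By dominated convergence, $\esp[X_{t_0}\,|\,\tX_{t_0}]=\tX_{t_0}$ for all $t_0$. In particular $X_0=\tX_0$, and
\[
\esp|X_{t_0}-\tX_{t_0}|^2=\esp|X_{t_0}|^2-\esp|\tX_{t_0}|^2=0.
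\]
The two drivers are then equal, so $\tbbb_t=\tg g^{-1}\bbb_t\neq\bbb_t$ for all $t$. Thus $\tau=\infty$ a.s., which is a contradiction.
\end{proof}

\section{Coupling on compact subRiemannian manifolds}\label{sec:manifold}
\subsection{Reduction to a sum of squares}
It is enough to consider the case $b_i=0$. Indeed, on $\hat M:=M\times\R/2\pi\mathbb Z$, with second coordinate $u$, consider the vector fields
\[
\partial_u,\qquad W_i:=\cos u\,V_i-2b_i\sin u\,\partial_u,\qquad W_i':=\sin u\,V_i+2b_i\cos u\,\partial_u.
\]
We have $V_i=\cos u\,W_i+\sin u\,W_i'$, so they satisfy the H\"ormander condition, and the control distance between $(x,0)$ and $(\tx,0)$ is at most $d(x,\tx)$. The projection onto $M$ is $1$-Lipschitz. For a function $f$ which does not depend on $u$,
\[
(W_i^2+W_i'^2)f=V_i^2f+2b_iV_if.
\]
Hence the diffusion generated by $\frac12\big(\partial_u^2+\sum_i(W_i^2+W_i'^2)\big)$ projects onto an $L$-diffusion, from any starting point. A non-anticipating coupling on $\hat M$ then projects onto a non-anticipating coupling on $M$, whose coupling time is not larger.

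\subsection{Iterating the coupling of the free group}
From now on $b_i=0$. Embed $M$ in a Euclidean space and extend the $V_i$ to compactly supported fields. Let $s$ be such that the brackets of length at most $s$ span every tangent space. By \cite{NSW}, $d(x,y)\leq C|x-y|^{1/s}$ on $M$. Let $\Fr$ be the free Carnot group of rank $n$ and step $N=2s$.

\begin{lemme}\label{lem:euler}
Let $\gamma,\gamma'$ be two paths in $\Fr$ with the same total increment and with $\|\gamma\|,\|\gamma'\|\leq\rho$. For all $x\in M$:
\[
d(x\cdot\gamma,x\cdot\gamma')\leq C\rho^2\qquad\text{and}\qquad d(x,x\cdot\gamma)\leq C\rho.
\]
\end{lemme}
\begin{proof}
Since $M$ has a finite diameter, we may suppose that $\rho\leq1$. The first inequality follows from \eqref{eq:euler}. For the second one, take for $\gamma'$ a geodesic of $\Fr$ with the same increment as $\gamma$. Its length is at most $\rho$, so $\|\gamma'\|\leq\rho$ and $d(x,x\cdot\gamma')\leq\rho$.
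\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:manifold}]
Let $\bbb$ be a Brownian motion on $\Fr$. The leader is $X_t:=x\cdot\bbb|_{[0,t]}$. The follower will be $\tX_t:=\tx\cdot\tbbb|_{[0,t]}$, where $\tbbb$ is a concatenation of left-translated fair pieces. We may suppose that $R\leq R_0$, where $R_0\leq1$ is a constant chosen below. Indeed, for $R_0<R\leq1$, the coupling built for $R_0$ works with a larger constant.

\medskip\noindent\emph{One round.} Suppose that $\tbbb$ has been built up to a stopping time $t_k$, with $t_0=0$, and set $d_k:=d(X_{t_k},\tX_{t_k})$. Select in a Borel way a minimizing control joining $X_{t_k}$ to $\tX_{t_k}$. This is possible because the minimizing controls of constant speed form a non-empty weakly compact set, with a closed graph over $M\times M$. Its lift is a horizontal curve $\omega$ in $\Fr$, of length $d_k$, going from $e$ to some point $\tg$. We have $|\tg|\leq d_k$ and $\tX_{t_k}=X_{t_k}\cdot\omega$.

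Apply Theorem \ref{thm:precise} to the leader $(\bbb_{t_k}^{-1}\bbb_{t_k+u})_u$, the point $\tg$ and the scale $R$. We get two pieces $\gamma_k$ and $\tga_k$ with a common duration $\sigma_k$. Append the increments of $\tga_k$ to $\tbbb$, and set
\[
t_{k+1}:=t_k+\sigma_k,\qquad\rho_k:=d_k+\|\gamma_k\|+\|\tga_k\|.
\]
By Theorem \ref{thm:precise} and Lemma \ref{lem:size},
\begin{equation}\label{eq:roundM}
\esp\big[\sigma_k\wedge R^2+(\rho_k\wedge R)^2\,\big|\,\bbb|_{[0,t_k]},\tbbb|_{[0,t_k]}\big]\leq C_1R\,d_k.
\end{equation}
The paths $\gamma_k$ and $\omega*\tga_k$ have the same endpoints in $\Fr$. They drive $X_{t_k}$ to $X_{t_{k+1}}$ and to $\tX_{t_{k+1}}$ respectively. Lemma \ref{lem:euler} gives
\begin{equation}\label{eq:square}
d_{k+1}\leq C_2\rho_k^2.
\end{equation}

\noindent\emph{One attempt.} Play rounds one after the other, and abandon at the end of the first round for which $\rho_k>R$, if there is one. Let $A_k$ be the event that the round $k$ is played. Take $R_0:=1\wedge(2C_1C_2)^{-1}$. From \eqref{eq:roundM} and \eqref{eq:square},
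\[
\esp[d_{k+1}\mathbf 1_{A_{k+1}}]\leq C_2\,\esp\big[(\rho_k\wedge R)^2\mathbf 1_{A_k}\big]\leq\tfrac12\,\esp[d_k\mathbf 1_{A_k}].
\]
Thus $\sum_k\esp[d_k\mathbf 1_{A_k}]\leq2d(x,\tx)$. Using \eqref{eq:roundM} once more,
\begin{equation}\label{eq:attemptM}
R^2\,\pr(\text{abandon})+\sum_{k\geq0}\esp\big[(\sigma_k\wedge R^2)\mathbf 1_{A_k}\big]\leq2C_1R\,d(x,\tx).
\end{equation}
In particular, the attempt has an a.s. finite duration. By Lemma \ref{lem:glue} it produces a fair piece of $\tbbb$, so $\tX$ is well defined and continuous up to its end. If the attempt is not abandoned, then $\sum_kd_k<\infty$ a.s., and the two diffusions are at the same point when it ends.

\medskip\noindent\emph{Conclusion.} After an abandoned attempt, drive the follower by an independent Brownian motion for successive units of time, until the distance is at most $\varepsilon:=R_0/(4C_1)$. This takes an a.s. finite time. Indeed, fix an open ball of radius $\varepsilon/2$. The probability of being in it at time $1$ is positive by the support theorem and lower semi-continuous in the starting point, hence bounded below on $M$. Then make a new attempt with $R_0$ in place of $R$. By \eqref{eq:attemptM}, it is abandoned with probability at most $\frac12$.

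Repeating this procedure, we reach a finite stopping time $\sigma$ with $X_\sigma=\tX_\sigma$, and $\tbbb|_{[0,\sigma]}$ is fair by Lemma \ref{lem:glue}. After $\sigma$, give to $\tbbb$ the increments of $\bbb$. Then $\tbbb$ is a Brownian motion on $\Fr$, so $\tX$ is an $L$-diffusion, and $\tX_t=X_t$ for $t\geq\sigma$. The variable $\tX_t$ is computed from $\bbb|_{[0,t]}$ and from variables independent of $\bbb$. Hence the coupling is non-anticipating. Finally, \eqref{eq:attemptM} for the first attempt gives
\begin{equation}\label{eq:sigmaM}
\esp[\sigma\wedge R^2]\leq2C_1R\,d(x,\tx),
\end{equation}
and $\tau\leq\sigma$.
\end{proof}

\section{Coupling time and exit time from a ball}\label{sec:exit}
For a process $Y$ and an open set $O$, set $\tau_O(Y):=\inf\{t\geq0\ |\ Y_t\notin O\}$.

\begin{thm}\label{thm:exit}
Let $(X,\tX)$ be the coupling of Theorem \ref{thm:carnot} or of Theorem \ref{thm:manifold}, with starting points $(x,\tx)$ and parameter $R$. For $O:=B(x,R)$:
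\[
\pr\big(\tau>\tau_O(X)\wedge\tau_O(\tX)\big)\leq C\,\frac{d(x,\tx)}R.
\]
\end{thm}
\begin{proof}
We may suppose that $d(x,\tx)\leq R/2$. In both constructions, $\tau\leq\sigma$ with $\esp[\sigma\wedge R^2]\leq CR\,d(x,\tx)$, and the group-valued pieces $\gamma:=\bbb|_{[0,\sigma]}$ and $\tga:=\tbbb|_{[0,\sigma]}$ are fair.

If one of the processes leaves $O$ before $\sigma$, it moves at least $R/2$ away from its starting point. Then $\|\gamma\|\geq cR$ or $\|\tga\|\geq cR$, for a constant $c\in(0,1)$. This is clear on a Carnot group, and follows from Lemma \ref{lem:euler} on a manifold. By Lemma \ref{lem:size}, this event has probability at most
\[
\frac{\esp[(\|\gamma\|\wedge R)^2]+\esp[(\|\tga\|\wedge R)^2]}{c^2R^2}\leq\frac C{R^2}\,\esp[\sigma\wedge R^2]\leq C\,\frac{d(x,\tx)}R.\qedhere
\]
\end{proof}

\section{Gradient estimates}\label{sec:gradient}
Our rates are strong enough to carry out the method of Cranston \cite{Cranston} in any step. We write $|\nabla_{\mathcal H}f|^2$ for $\sum_{i\leq n}(Y_if)^2$ on a Carnot group, and for $\sum_i(V_if)^2$ on $M$.

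\begin{cor}
Consider a Carnot group with $t,R>0$, or the operator \eqref{eq:L} on $M$ with $0<t,R\leq1$. For every bounded measurable function $f$:
\[
|\nabla_{\mathcal H}P_tf|\leq\frac C{\sqrt t}\,\|f\|_\infty.
\]
For every function $f$ harmonic in a neighbourhood of the closure of $B(x,R)$:
\[
|\nabla_{\mathcal H}f|(x)\leq\frac CR\,\osc_{B(x,R)}f.
\]
\end{cor}
\begin{proof}
With the coupling of parameter $\sqrt t$, inequality \eqref{eq:aldous} gives
\[
|P_tf(x)-P_tf(\tx)|\leq C\|f\|_\infty\,d(x,\tx)/\sqrt t.
\]
Now let $f$ be harmonic and $\tx\in O:=B(x,R)$. Apply optional stopping to each process in its own filtration. On $\{\tau\leq\tau_O(X)\wedge\tau_O(\tX)\}$, the two stopped processes coincide after the finite time $\tau$. Theorem \ref{thm:exit} then gives
\[
|f(x)-f(\tx)|\leq C\,\osc_Of\;d(x,\tx)/R.
\]
Both functions are smooth by hypoellipticity. We conclude by letting $\tx$ tend to $x$ along horizontal curves.
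\end{proof}

\begin{NB}
Inequalities of this type are known by analytic methods; see \cite{VSC,BaGM} and, for stronger semi-group bounds on groups of polynomial growth, \cite{LiYau}. On Carnot groups they had been obtained by coupling in step $2$, with anticipating couplings \cite{BGM,Ben}. The proof above holds in every step, and the only property of the heat kernel it uses is that $\hk_t$ exists and is positive.
\end{NB}

\end{document}
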